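\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper, margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{Absence of an extinction threshold in the Bolker-Pacala model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bolker-Pacala model describes point entities in $\R^d$ that
disperse offspring and die, either spontaneously at rate $m$ or by
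competition. Such a population is commonly expected to persist for
$m$ below a critical value and to die out above it. We show that
there may be no such value. For each $d\geq1$ and any two disjoint
compact subsets of $(0,\infty)$, there are smooth, even, compactly
supported kernels for which the population persists for all $m$ in
the first set and dies out exponentially fast for all $m$ in the
second. We also show that additional births can destroy a population
and that additional competition can save it. The proof includes a
persistence criterion that holds for competition of any strength.
\end{abstract}

\maketitle

\section{Introduction}

A basic task of population theory is to tell, from the rules that
govern individual entities, whether their population will last. For
the classical models the answer is a single number. There is a
critical mortality, the \emph{extinction threshold}, below which the
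population persists and above which it dies out. This is so for
branching processes, for the logistic equation and for the contact
process. In the last case the threshold exists because the model is
monotone: removing an entity never helps the others. When entities
compete at a distance this argument fails, since every death relieves
the neighbors of the victim. We show here that the conclusion can
fail as well.

We work with the Bolker-Pacala, or spatial logistic, model
\cite{BP,LMD}. Let $\Gamma$ be the space of locally finite sets
$\gamma\subset\R^d$, $d\geq 1$, and let $\Gamma_0$ consist of the
finite ones. We write $|\gamma|$ for cardinality,
$\gamma_\Lambda=\gamma\cap\Lambda$ and $\square=[0,1)^d$. A
\emph{state} is a probability measure on $\Gamma$. The generator is
\begin{equation}\label{L}
\begin{split}
(LF)(\gamma)={}&\sum_{x\in\gamma}E^-(x,\gamma\setminus x)
 \,[F(\gamma\setminus x)-F(\gamma)]\\
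&+\int_{\R^d}E^+(x,\gamma)\,[F(\gamma\cup x)-F(\gamma)]\,dx,
\end{split}
\end{equation}
where
\[
E^+(x,\gamma)=\sum_{y\in\gamma}a^+(x-y),\qquad
E^-(x,\gamma)=m+\sum_{y\in\gamma}a^-(x-y).
\]
The model is thus specified by the dispersal kernel $a^+$, the
competition kernel $a^-$ and the intrinsic mortality $m$. We put
$\langle a^+\rangle=\int a^+(x)dx$. As in \cite{KK}, the dispersal is
called \emph{short} if $a^-\geq\theta a^+$ for some $\theta>0$, and
\emph{long} otherwise.

\begin{assumption}\label{Ass}
The kernels are nonnegative, even, continuous and compactly
supported. Moreover, $a^-(0)>0$ and $m>0$.
\end{assumption}

On $\Gamma_0$, the operator \eqref{L} defines a jump process
$\gamma_t$. It does not explode, as its births are dominated by a
Yule process. Infinite populations are described by the
Fokker-Planck equation. We call a family of states $(\mu_t)_{t\geq0}$
a \emph{solution} if $\mu_t(|\gamma_\Lambda|^2)$ is locally bounded
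in $t$ for each bounded $\Lambda$, and
\begin{equation}\label{FP}
\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(LF)\,ds
\end{equation}
for all $F(\gamma)=\prod_{x\in\gamma}(1+\theta(x))$ with continuous
compactly supported $\theta:\R^d\to(-1,0]$. A constant solution is a
\emph{stationary state}.

\begin{definition}\label{Def}
The model \emph{persists} if the process started from one entity
survives forever with positive probability, and there is a
translation invariant stationary state $\mu$ with $\mu(\Gamma_0)=0$.
The model \emph{dies out} if there are $C,c>0$ such that
\begin{equation}\label{ext}
\E_\gamma|\gamma_t|\leq C|\gamma|^2e^{-ct},\qquad
\mu_t(|\gamma_\square|)\leq C\mu_0(|\gamma_\square|^2)e^{-ct},
\qquad t\geq0,
\end{equation}
for all $\gamma\in\Gamma_0$ and all translation invariant solutions.
\end{definition}

In the second case every finite population becomes extinct, and the
only translation invariant stationary state is the empty one.

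Kondratiev and Kozitsky \cite{KK} constructed the evolution of
sub-Poissonian states and showed that any competition suppresses
clustering. They also proved that the density decays exponentially if
$m>\langle a^+\rangle$. For $m<\langle a^+\rangle$ their bounds grow
with time and leave the fate of the population undecided. The natural
question is whether this range is divided by a threshold into an
interval of persistence and an interval of extinction. Theorem
\ref{1tm} answers it in the negative.

\section{The Results}

\begin{theorem}\label{1tm}
Let $d\geq1$, and let $\M_+$ and $\M_-$ be disjoint compact subsets
of $(0,\infty)$. There exist $C^\infty$ kernels $a^\pm$ satisfying
Assumption \ref{Ass} such that the model $(a^+,a^-,m)$ persists for
every $m\in\M_+$ and dies out for every $m\in\M_-$. The dispersal can
be chosen to be either short or long.
\end{theorem}

In particular, as $m$ increases, the population may pass from
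extinction to persistence and back any prescribed number of times.
Monotonicity in the other two parameters fails too.

\begin{theorem}\label{2tm}
For each $d\geq1$ there exist $C^\infty$ kernels
$a^+\leq\tilde a^+$ and $a^-\leq\tilde a^-$ satisfying Assumption
\ref{Ass} such that $(a^+,a^-,1)$ persists, $(\tilde a^+,a^-,1)$ dies
out, and $(\tilde a^+,\tilde a^-,1)$ persists.
\end{theorem}

Persistence will be derived from a general criterion. Fix an even
$C^\infty$ probability density $w$ supported in the unit ball, with
$w(0)>0$, and put $w_\ell(x)=\ell^{-d}w(x/\ell)$. We consider
dispersal kernels of the form
\begin{equation}\label{aplus}
a^+=a_0^++\lambda w_\ell,\qquad \lambda>0.
\end{equation}
A \emph{family} is the process with parameters $(a_0^+,a^-,m)$
started from one entity. Let
\[
\chi(m)=\int_0^\infty\E|\gamma_t|\,dt\in(0,\infty]
\]
be the expected total lifetime of the members of a family.

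\begin{theorem}\label{3tm}
Let $a_0^+$ and $a^-$ satisfy Assumption \ref{Ass}, and let
$\lambda\chi(m)>1$ for all $m$ in a compact set
$\M\subset(0,\infty)$. Then for all sufficiently large $\ell$ the
model with dispersal kernel \eqref{aplus} persists for every
$m\in\M$.
\end{theorem}

Theorem \ref{1tm} follows from this criterion and the next statement.

\begin{lemma}\label{key}
Let $\M_\pm$ be as in Theorem \ref{1tm}. There exist $\lambda>0$ and
$C^\infty$ kernels $a_0^+$, $a^-$ satisfying Assumption \ref{Ass}
with the following properties.
\begin{itemize}
\item[(i)] $\lambda\chi(m)>1$ for all $m\in\M_+$.
\item[(ii)] For all sufficiently large $\ell$ and all $m\in\M_-$,
there are $C,c>0$ and a measurable function $\HH$ on $\Gamma_0$ such
that $\HH(\emptyset)=0$, $\HH(\gamma)\geq c|\gamma|$,
\begin{equation}\label{incr}
-1\leq\HH(\gamma\cup x)-\HH(\gamma)\leq
C+C\sum_{y\in\gamma}e^{-c|x-y|},
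\end{equation}
and $L\HH\leq-c\HH$, where $L$ has the dispersal kernel
\eqref{aplus}.
\end{itemize}
\end{lemma}

All the proofs are given in Section \ref{proofs}.

\section{Comments and comparison}

The mechanism behind Theorem \ref{1tm} is competition between
relatives. With our kernels, a family consists of a few tight
colonies. Three of them form a core, and each of the three quickly
restores the others, so that the family lives for a long time.
Occasionally the core starts a chain of side colonies. The chain may
produce one more colony, which competes strongly with the core and can
destroy it. A higher mortality breaks more of these chains, and this
gain can exceed the direct loss. Chains of different lengths depend
on $m$ in different ways, see \eqref{D}, and combining them lets us
prescribe the sign of $\lambda\chi(m)-1$.

Knowing this sign is not enough for extinction. Since extra deaths
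can help a family, crowding could help it too. We prevent this by a
strong competition between unrelated entities, and the function $\HH$
in Lemma \ref{key} controls configurations of any density.

The extinction threshold of this model has been studied by
simulations and by expansions around the mean-field limit, see
\cite{OC,OSF,Fi}. Our result does not contradict those computations.
It shows that the existence of the threshold is not a property of the
model as such, and that it has to be proved from further assumptions
on the kernels. Our kernels are built for the purpose and are not
isotropic if $d\geq2$. We make no claim about, for example, Gaussian
kernels, nor about the values of $m$ outside $\M_+\cup\M_-$.

Let us compare with the rigorous results on survival. Fournier and
M\'el\'eard \cite{FM} proved survival for a lattice version with
on-site competition. They also found a Poisson equilibrium for $m=0$
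and proportional kernels. Etheridge \cite{Et} obtained survival and
extinction for continuous-mass versions of the model, and the
monotone case of on-site competition was studied in \cite{HW}.
Survival under weak nonlocal competition was proved on the lattice by
Birkner and Depperschmidt \cite{BD} in discrete time, and by Maillard
and Penington \cite{MP} in continuous time. The latter paper
discusses the lack of monotonicity in detail. Theorem \ref{3tm} needs
no smallness of $a^-$. For $a_0^+=0$ we have $\chi(m)=1/m$, so under
any competition the condition $m<\langle a^+\rangle$ is sufficient
once the dispersal is spread widely enough.

The closest analog of Theorems \ref{1tm} and \ref{2tm} known to us is
in \cite{BCCGO}. There a discrete-time branching annihilating walk
dies out when the fecundity is too high, because all occupants of a
crowded site die at once. In \eqref{L}, by contrast, a competitive
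death always leaves the competitor alive. An increase of population
size with mortality is known in ecology as the hydra effect
\cite{Ab}. In our example it concerns survival itself, for one species
of identical entities.

Several of our tools are standard. The comparison with oriented
percolation for widely spread dispersal follows \cite{BDS}. The
separation of time scales between colonies and rare founders is in
the spirit of \cite{Ch}, and we handle it by perturbed test functions
\cite{EK}. The entropy argument in Lemma \ref{product} is modeled on
the proofs of Brascamp-Lieb type inequalities in \cite{Le}.

\section{The Proofs}\label{proofs}

The letters $C$ and $c$ denote positive constants that may change
from line to line.

\subsection{Proof of Theorem \ref{3tm}}\label{sper}

By compactness, it suffices to prove persistence for large $\ell$
when $\ell\to\infty$ and the mortality $m_\ell$ tends to some
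$m\in\M$. A birth is called \emph{near} or \emph{far} according to
whether it comes from the first or the second term in \eqref{aplus}.
Each death is attributed either to the intrinsic mortality or to a
definite competitor. We record this information with the jumps of the
process. A jump is \emph{located} at the space-time position of the
parent or of the victim.

For $(x,t)\in\Z^d\times\N_0$, let $\mathcal N(x,t)$ be the number of
entities that live in $x+\square$ at some moment of $[t,t+1]$.

\begin{lemma}\label{crowd}
Let $\gamma_0\in\Gamma_0$ have at most one point in each cube
$x+\square$, $x\in\Z^d$. Then, for every finite
$S\subset\Z^d\times\N_0$,
\[
\E\exp\Big(c\sum_{(x,t)\in S}\mathcal N(x,t)\Big)\leq e^{C|S|},
\]
where $c$ and $C$ do not depend on $\gamma_0$, $S$, $\ell$ or $m$.
\end{lemma}

\begin{proof}
With convolutions taken in $x$, put
\[
\psi_0(x,t)=\sum_{(y,s)\in S}e^{-|x-y|-|t-s|},\qquad
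\psi=c_0\sum_{i\geq0}2^{-i}w_\ell^{*i}*\psi_0,
\]
where $c_0=c_0(d)>0$ is such that $\psi\leq1$. Then $\log\psi$ is
$1$-Lipschitz in $x$ and in $t$, $w_\ell*\psi\leq2\psi$ and
$\iint\psi\leq C|S|$. Let
\[
X_t=\sum_{x\in\gamma_t}\psi(x,t)
+\int_0^t\sum_{x\in\gamma_s}\psi(x,s)\,ds+\sum\psi(x,s),
\]
the last sum being over the places $x$ and times $s\leq t$ at which
entities are born. The drift of $e^{X_t}$ is at most
\[
e^{X_t}\sum_{x\in\gamma_t}\psi(x,t)
\Big(C-\frac12E^-(x,\gamma_t\setminus x)\Big)
\leq Ce^{X_t}\int\psi(x,t)\,dx.
\]
To see the last inequality, divide $\R^d$ into equal cubes so small
that $a^-(x-y)\geq a^-(0)/2$ within each of them. A cube contributes
a positive amount only if it holds a bounded number of entities. As
$X_0\leq C|S|$, we get $\E e^{X_t}\leq e^{C|S|}$ for all $t$.

An entity counted in $\mathcal N(x,s)$ was born in $[s-1,s+1]$, or
lived throughout $[s-1,s]$, or belongs to $\gamma_0$. Hence
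$X_t\geq c\sum_S(\mathcal N-1)$ for large $t$.
\end{proof}

The next lemma replaces the independence of distant regions. Let
$\PP$ be the law of the process with a fixed finite initial
configuration on a bounded time interval. For a Borel space-time set
$\WW$, call a law $\QQ\ll\PP$ \emph{$\WW$-admissible} if the jumps
located in $\WW$ have the same intensities under $\QQ$ as under
$\PP$.

\begin{lemma}\label{product}
Let $\WW_1,\dots,\WW_k$ be disjoint. Let $\mathcal A_j$ be events
such that $\QQ(\mathcal A_j)\leq\epsilon$ for every
$\WW_j$-admissible $\QQ$. Then
$\PP(\mathcal A_1\cap\dots\cap\mathcal A_k)\leq\epsilon^k$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the intersection, and suppose that
$\PP(\mathcal A)>0$. For $s>0$, let $\tilde\PP$ have the density
$Y=(\one_{\mathcal A}+s)/(\PP(\mathcal A)+s)$ with respect to $\PP$.
We use the change of measure theorem for marked point processes
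\cite{Ja}. It states that under $\tilde\PP$ the compensator $\nu$ of
the jumps is multiplied by a predictable function $y$, and that
\[
Y=\prod_{\text{jumps}}y\cdot\exp\Big(-\int(y-1)\,d\nu\Big).
\]
Here $y$ is bounded away from $0$ and $\infty$, because $Y$ is.

Sorting the jumps and the integral by location gives
$Y=Y_0Y_1\cdots Y_k$, where $Y_j$ corresponds to $\WW_j$ and $Y_0$ to
the rest of space-time. Multiplying intensities by bounded factors
causes no explosion. Thus each $\QQ_j=(Y/Y_j)\PP$ is a probability
law, and it is $\WW_j$-admissible for $j\geq1$. The number
$\tilde\E\log Y_j$ is the relative entropy of $\tilde\PP$ with
respect to $\QQ_j$. It is nonnegative for $j=0$. For $j\geq1$ we
bound it from below by restricting both laws to the partition
$\{\mathcal A,\mathcal A^c\}$. With $a=\tilde\PP(\mathcal A)$ this
yields
\[
k\Big(a\log\frac a\epsilon+(1-a)\log(1-a)\Big)
\leq\tilde\E\log Y\leq\log\frac{1+s}{\PP(\mathcal A)}.
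\]
It remains to let $s\to0$, so that $a\to1$.
\end{proof}

Let $B=[-r,r]^d$. Convolution with $w$, restricted to $B$, has a
continuous strictly positive eigenfunction. Its eigenvalue $\xi$
tends to $1$ as $r\to\infty$, as the Rayleigh quotient of $\one_B$
shows. Fix $r\geq2$ such that $\xi\lambda\chi(m)>1$. We need two
branching processes.

The first is the branching random walk with birth rate $\lambda$,
displacement law $w$ and death rate $m$, in which offspring outside
$3B$ are discarded. Consider the probability that a proper descendant
of the initial particle lives in the interior of $2ri+B$ at time $s$.
Let $p(t)$ be its infimum over starting points in $2B$, $s\in[1,t]$,
and $i\in\Z^d$ with $|i|_\infty\leq1$. Since $w(0)>0$, we have
$p(t)>0$.

The individuals of the second process are independent families, each
with a position in $B$. Every member of a family founds new families
at rate $\lambda$. These are displaced according to $w$ and discarded
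outside $B$. The process starts with an ancestor in $B$, which dies
at rate $m$ and founds families in the same way up to time $1$.

Let $g(t)$ be the mean size of a family of age $t$. Starting from one
family, let $\Upsilon$ be the mean measure of the founding times, weighted
by the eigenfunction normalized at the starting point. Then
$\Upsilon=\delta_0+\xi\lambda\,g*\Upsilon$, and hence
$\int e^{-\epsilon t}\Upsilon(dt)=\infty$ for small $\epsilon>0$. A family
can vanish only from size one, so it survives a time $t$ with
probability at least $e^{-mt}$. The mean number of families alive at
time $t$ is therefore at least $c\int_0^{t-1}e^{-m(t-s)}\Upsilon(ds)$,
wherever the ancestor is. This expression is unbounded, also along
the integers. Fix an integer $T\geq2$ such that it is at least
$4/p(1)$ at $t=T-1$.

Call entities \emph{separated} if their mutual distances are at least
$\log^4\ell$. A site $(i,k)\in\Z^d\times\N_0$ is \emph{good} if the
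box $B_i=\ell(2ri+B)$ contains $n$ separated entities at time $kT$.
It is \emph{faulty} if it is good, but some $(i',k+1)$ with
$|i'-i|_\infty\leq1$ is not. Its window is
\[
\WW_{i,k}=\ell(2ri+5B)\times(kT,(k+1)T].
\]
The site is \emph{crowded} if $\mathcal N(x,t)>\log^2\ell$ for some
$(x,t)$ such that $(x+\square)\times(t,t+1]$ meets the window.

\begin{lemma}\label{step}
Under any $\WW_{i,k}$-admissible law, the probability that $(i,k)$ is
faulty and not crowded is at most $C/n+o(1)$ as $\ell\to\infty$. Here
$C$ does not depend on $n$, and the bound is uniform in the law, the
site and the initial configuration.
\end{lemma}

\begin{proof}
Shift $(i,k)$ to the origin and condition on a past for which the
site is good. Stop the process when a unit cube meeting the window
first holds more than $\log^2\ell$ entities. This does not happen
unless the site is crowded. Below, ``w.h.p.'' means with probability
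$1-o(1)$ for fixed $n$. We use the fact that a point process which
has given intensities up to a stopping time can be coupled, up to
that time, with the process which has them at all times.

\emph{Marks.} At a stopping time, put marks on $j$ separated entities
in $2\ell B$, with $j$ independent of $\ell$. If a marked entity is
killed by a competitor, its mark passes to that competitor. If it
dies by intrinsic mortality, its mark disappears. A far offspring of
a marked entity gets a new mark if it lands in $3\ell B$.

A mark makes steps of bounded length at rate at most $C\log^2\ell$.
So w.h.p.\ no mark travels further than $\log^3\ell$ by time $T$.
Also, w.h.p.\ each new mark appears at distance at least $\sqrt\ell$
from the others. Distinct marks then sit on distinct entities.
Therefore their positions, divided by $\ell$, behave in the limit as
the first branching process, whatever the density around them. By
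Chebyshev's inequality we obtain:
\begin{itemize}
\item[($*$)] If the marks are put at a time in $[T-t,T-1]$ and
$jp(t)\geq2n$, then the site is faulty and not crowded with
conditional probability at most $C/n+o(1)$.
\end{itemize}

\emph{Families.} Let $\tau$ be the first time at which $2\ell B$
contains $\lceil2n/p(T)\rceil$ separated entities. If $\tau\leq T-1$,
we apply ($*$) at time $\tau$.

Before $\tau$, the entities in $2\ell B$ lie in a bounded number of
balls of radius $\log^4\ell$. Their number is thus bounded by a power
of $\log\ell$. Consider the entities that live in
$\ell[-r-1,r+1]^d$ at some time before $\tau\wedge T$. Each of them
is present at time $0$ or has its parent in $2\ell B$. Hence w.h.p.\
there are at most $\ell^{1/4}$ of them. By union bounds, w.h.p.\ no
far newborn among them lands within $3\log^4\ell$ of an earlier one,
and they contain no line of $\log^2\ell$ successive near births. On
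this event, and before $\tau\wedge T$, a far newborn in $\ell B$ and
its descendants by near births compete with nobody else. So they
evolve as a family.

Now mark the $n$ separated entities in $B_0$ at time $0$, this time
without creating new marks, and use these marks as ancestors. Up to
time $\tau\wedge T$, the families descending from them behave in the
limit as $n$ independent copies of the second branching process. Its
second moments are finite by comparison with a Yule process. Outside
an event of probability $C/n+o(1)$, either $\tau\leq T-1$, or at
least $2n/p(1)$ of these families are alive at time $T-1$. In the
latter case we take one member from each of $\lceil 2n/p(1)\rceil$
families. These entities are separated, and ($*$) applies with $t=1$.
\end{proof}

Let the initial configuration be as in Lemma \ref{crowd}. A finite
set $S$ of sites has a subset of size at least $6^{-d}|S|$ in which
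all $i$ are congruent modulo $6$. The windows of these sites are
disjoint. By Lemma \ref{crowd} and a union bound over unit cubes, any
$j$ of these sites are all crowded with probability at most
$(C\ell^de^{-c\log^2\ell})^j$. By Lemmas \ref{product} and
\ref{step}, any $j$ of them are all faulty and not crowded with
probability at most $(C/n+o(1))^j$. If all the sites of the subset
are faulty, at least half are of one of these two kinds. Hence, for
any $\epsilon>0$, taking first $n$ and then $\ell$ large gives
\begin{equation}\label{peierls}
\PP(\text{all sites of $S$ are faulty})\leq\epsilon^{|S|}
\quad\text{for all finite }S.
\end{equation}

The contour argument for oriented percolation \cite[Section 10]{Du}
uses only \eqref{peierls}. For small $\epsilon$ it gives two
conclusions, each with probability at least $1/2$. A given site
starts an infinite path of non-faulty sites, with steps
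$(i,k)\to(i',k+1)$, $|i'-i|_\infty\leq1$. A given site is reached by
such a path from the level $k=0$.

With positive probability, one entity turns into $n$ separated
entities in $B_0$. The first conclusion then gives survival.

Next, start with $n$ separated entities in each $B_i$,
$|i|_\infty\leq2j$. By the second conclusion, each $(i,k)$ with
$|i|_\infty\leq j$ and $k\leq j$ is good with probability at least
$1/2$. By Lemma \ref{crowd}, the mean rate of deaths in $B_i$ is
bounded. So there is $s>0$, independent of $i,j,k$, such that $B_i$
is occupied throughout $[kT,kT+s]$ with probability at least $1/4$.

Average the law of $\gamma_t-x$ over $t\in[0,jT]$ and
$x\in\bigcup_{|i|_\infty\leq j}B_i$. By Lemma \ref{crowd}, these
averages are tight as laws of counting measures, and all their local
moments are bounded. Let $\mu$ be a limit point as $j\to\infty$. It
is translation invariant and has positive density. For $F$ as in
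\eqref{FP}, the function $LF$ is vaguely continuous and bounded by
$C(1+|\gamma_\Lambda|^2)$ for a bounded $\Lambda$. Since $F$ is
bounded, the time averages of $LF$ tend to zero, and $\mu(LF)=0$.

In a bounded set, pairs at distance less than $s$ are created at mean
rate $O(s^d)$, and each is destroyed at rate at least $2m_\ell$.
Hence $\mu$ has no multiple points. As $LF(\emptyset)=0$, the state
$\mu(\,\cdot\mid\gamma\neq\emptyset)$ is stationary too. By
translation invariance it gives no mass to $\Gamma_0$. \qed

\subsection{An auxiliary chain}\label{schain}

Fix $J\in\N$, $\kappa>0$ and $q_1,\dots,q_J\geq0$, and put
\begin{equation}\label{D}
D(m)=\frac{m^3}{4}+\sum_{j=1}^Jq_j\frac{m}{(\kappa+m)^j}.
\end{equation}
Our index set consists of the \emph{core} $O=\{o_1,o_2,o_3\}$, the
numbers $1,\dots,J$, and a symbol $\dagger$. For small $\beta>0$ let
$\alpha=\beta^{-3J}$. Define symmetric arrays $(\beta_{ik})$ and
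$(\kappa_{ik})$ by
\[
\beta_{oo'}=\alpha,\quad
\beta_{o_11}=\beta_{j,j+1}=\beta,\quad
\beta_{j\dagger}=\frac{96q_j}{\alpha\beta^j},\qquad
\kappa_{o_1j}=\kappa,\quad
\kappa_{o\dagger}=\alpha.
\]
Here $o\neq o'$ run over $O$, the indices $j$ and $j+1$ run over
$\{1,\dots,J\}$, and all the other entries are zero.

Consider the Markov chain whose states are the sets $I$ of at least
two indices, a state $*$ with $|*|=1$, and a cemetery $\emptyset$.
Its jumps are as follows.
\begin{itemize}
\item An index $i\in I$ is removed at rate
$m+\sum_{k\in I}\kappa_{ik}$. If only one index remains, the new
state is $*$.
\item An index $k\notin I$ is added at rate $\sum_{i\in I}\beta_{ik}$
if $|I|\geq3$, and at twice this rate if $|I|=2$.
\item The state $*$ jumps to $\{i,k\}$ at rate $2\beta_{ik}$, and to
$\emptyset$ at rate $m$.
\end{itemize}
Let $G$ be the generator and $\Theta(I)=\E_I\int_0^\infty|I_t|\,dt$,
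so that $G\Theta(I)=-|I|$.

\begin{lemma}\label{chain}
As $\beta\to0$, we have $\alpha^{-2}\Theta(I)\to3/D(m)$ for every
state $I\neq\emptyset$, uniformly for $m$ in compact subsets of
$(0,\infty)$.
\end{lemma}

\begin{proof}
Suppress the jump to $\emptyset$. Every state leads to $*$, so the
resulting chain has a unique stationary law $\pi$. The original chain
spends a mean total time $1/m$ at $*$. Therefore
\begin{equation}\label{renew}
\Theta(*)=\frac{\sum_I|I|\pi(I)}{m\pi(*)}.
\end{equation}

Write the generator of the modified chain as $\alpha G_0+G_1$. The
\emph{fast} part $\alpha G_0$ collects the terms $\beta_{oo'}$ and
$\kappa_{o\dagger}$, and the \emph{slow} part $G_1$ has bounded
rates. Call $I$ \emph{complete} if $O\subset I$ and
$\dagger\notin I$. Let $Z$ be the set of states $I\neq*$ disjoint
from $O$. The states of these two kinds are absorbing for $G_0$. The
remaining states form a set $U$ and are transient for $G_0$. Let
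$U'\subset U$ consist of the states $I\neq*$ of $U$ that contain
$\dagger$ or contain exactly one core index.

No fast jump enters $U$ or $U'$ from outside. Testing the
stationarity of $\pi$ with the mean $G_0$-exit times from these sets,
we see that $\alpha\pi(U)$ and $\alpha\pi(U')$ are at most $C$ times
the slow fluxes into $U$ and $U'$, respectively. In particular,
$\pi(U)\leq C/\alpha$.

Let $\pi_j=\pi\{I:j\in I\}$, and set $\pi_0=1$, $\pi_{J+1}=0$. The
balance of fluxes for $\{I:j\in I\}$ gives
\[
m\pi_j\leq2\beta(\pi_{j-1}+\pi_{j+1})+C\beta^{2J}.
\]
Hence $\pi_j\leq C\beta^j$, and the jumps that add $\dagger$ have
total flux at most $C/\alpha$. It follows that
\[
\alpha\pi(U')\leq C/\alpha+C\beta\pi(Z),\qquad
\pi(Z)\leq C\alpha\pi(U')+C/\alpha,
\]
where the second bound is obtained with the test function
$|I|\one_Z$. So $\pi(Z)\leq C/\alpha$ and $\pi(U')\leq C/\alpha^2$.
The state $*$ is left at rate at least $6\alpha$, and its balance now
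gives $\pi(*)\leq C/\alpha^2$.

The states that are not complete thus have total mass at most
$C/\alpha$. No fast jump enters or leaves $\{I:j\in I\}$. So the
balance for this set improves to
$|(\kappa+m)\pi_j-\beta\pi_{j-1}|\leq C\beta^{j+1}$, and
\[
\beta^{-j}\pi_j\to(\kappa+m)^{-j},\qquad\pi(O)\to1.
\]
Let $O_2$ be the set of two-point subsets of $O$. It is left at rate
$4\alpha(1+o(1))$, and the flux into it is $3m\pi(O)+o(1)$. Hence
$\alpha\pi(O_2)\to3m/4$.

Let $\varphi(I)$ be the probability that the $G_0$-chain started at
$I$ visits $Z\cup\{*\}$. Then $G_0\varphi=-6\cdot\one_{\{*\}}$, and
$\varphi$ vanishes at the states that meet $O$ and do not contain
$\dagger$. Suppose $I$ contains $\dagger$, at least one of
$1,\dots,J$, and exactly $k$ core indices. Then
$\varphi(I)=\varphi_k$, where
\[
\varphi_3=\tfrac12\varphi_2,\qquad
\varphi_2=\tfrac13(\varphi_1+\varphi_3),\qquad
\varphi_1=\tfrac14(1+2\varphi_2).
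\]
This gives $\varphi_3=1/16$.

We now test stationarity with $\varphi$. The slow jumps from
$U'\cup\{*\}$ have flux at most $C/\alpha^2$. Those from $Z$ that
change $\varphi$ have flux at most $C\beta/\alpha$. The other slow
jumps change $\varphi$ only by adding $\dagger$ or by leading from
$O_2$ to $*$. Thus
\[
6\alpha\pi(*)=2m\pi(O_2)
+\frac1{16}\sum_j\beta_{j\dagger}\pi_j+o(1/\alpha).
\]
So $\alpha^2m\pi(*)\to D(m)$, and \eqref{renew} proves the claim for
$I=*$.

From any state, the chain visits $O$ or $*$ within unit time with
probability at least $c$. Indeed, it is enough that all the non-core
indices are removed by time $1/2$, that none is added, and that the
next jump from $O_2$, if needed, occurs in time. From $O$, the chain
visits $*$ within unit time with probability at least $c/\alpha$. So
the mean hitting time of $*$ is at most $C\alpha$. The cemetery is
reached only through $*$, and therefore
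$0\leq\Theta(I)-\Theta(*)\leq C\alpha$.
\end{proof}

\subsection{The kernels and the proof of Lemma \ref{key}(i)}
\label{skernels}

Take $\kappa=1$ and write $y=1/(1+m)$. By the Weierstrass theorem
there is a polynomial $P$ such that $P(y)+m^3/4$ is negative on
$\M_+$ and positive on $\M_-$. We have
\[
P(y)=\sum_{j\geq1}P_jy^{j-1}(1-y),\qquad
1=\sum_{j\geq1}y^{j-1}(1-y),\qquad
y^{j-1}(1-y)=\frac m{(1+m)^j},
\]
where the $P_j$ are partial sums of the coefficients of $P$. Take
$\omega>\sup_j|P_j|$ and $q_j=\omega+P_j$. For a large $J$ and some
$\varepsilon\in(0,1/8)$, the function \eqref{D} satisfies
\begin{equation}\label{sign}
D\leq(1-5\varepsilon)\omega\ \text{ on }\M_+,\qquad
D\geq(1+5\varepsilon)\omega\ \text{ on }\M_-.
\end{equation}
From now on we use only \eqref{sign}. All the estimates are uniform
in $m\in\M_+\cup\M_-$.

We first realize the chain of Section \ref{schain} by a Bolker-Pacala
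process on $\Z$. Assign distinct powers $z_i$ of $10$ to the indices,
and let $\Delta$ be the set of all differences $z_i-z_k$, including
$0$. Call a nonempty subset of $\Z$ \emph{regular} if all its
differences lie in $\Delta$. Two nonzero numbers $z_i-z_k$ and
$z_{i'}-z_{k'}$ differ by an element of $\Delta$ only if $i=i'$ or
$k=k'$. It follows that the regular sets are the translates of the
sets $\pm\{z_i:i\in I\}$. If $|I|\geq2$, then $I$ is determined by
the set and is called its \emph{shape}. A single site has shape $*$.

A set of shape $I$ can be extended by one site to the shape $I\cup k$
in one way if $|I|\geq3$, and in two ways if $|I|=2$. A single site
can be extended to the shape $\{i,k\}$ in two ways.

Let $N$, $b$ and the integer $K$ be large parameters. Put
\[
\Omega=\frac{N}{e^N-1},\qquad\bar N=\frac{N}{1-e^{-N}},\qquad
\lambda=\frac{\omega\Omega}{3\alpha^2\bar N}.
\]
Define even kernels on $\Z$ by
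\[
A^+(0)=b,\quad A^-(0)=\frac bN,\qquad
A^+(z_i-z_k)=\frac{\Omega\beta_{ik}}{\bar N},\quad
A^-(z_i-z_k)=\frac{\kappa_{ik}}{\bar N}\quad(i\neq k),
\]
and by $A^+=0$, $A^-=K$ outside $\Delta$. Let $Q^K$ be the generator
of the process with parameters $(A^+,A^-,m)$ on finite multisets
$\sigma$ in $\Z$, taken modulo translations. The entities at one site
form a \emph{colony}.

A \emph{pattern} is a nonempty multiset of diameter at most
$2\max\Delta$ whose support is regular, or becomes regular when one
entity is deleted. We call the pattern regular in the first case and
irregular otherwise. A birth in a regular pattern gives a pattern. A
death in any pattern gives a pattern or $\emptyset$.

The deaths of rate $K$, acting alone, turn an irregular pattern into
a random regular one. Let $Q$ be the generator on regular patterns
obtained by making these deaths instantaneous. Then $Q=bQ_0+Q_1$,
where $Q_1$ does not depend on $b$. Under $Q_0$ the colonies are
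independent. The size of each goes from $n$ to $n+1$ at rate $n$, and
to $n-1$ at rate $n(n-1)/N$. Its stationary law is the Poisson law
with parameter $N$ conditioned to be positive. This law has mean
$\bar N$ and gives mass $\Omega$ to the size $1$.

\begin{lemma}\label{pattern}
Let $\beta$ be small enough, then $N$ large enough, and then $b$
large enough. Put $\delta=b^{-3/2}$.
\begin{itemize}
\item[(i)] For $m\in\M_+$, the $Q$-chain started from one entity
satisfies $\lambda\E\int_0^\infty|\sigma_t|\,dt>1$.
\item[(ii)] For $m\in\M_-$, there is a function $h$ on patterns,
independent of $K$ and with $h(\emptyset)=0$, which has the following
properties. We have
$h(\sigma)\geq1-\varepsilon+\delta|\sigma|^3/2$, and
$h\leq1+2\varepsilon$ for a single entity. Deleting an entity raises
$h$ by at most $2\varepsilon$. At regular patterns,
\begin{equation}\label{hdrift}
Q^Kh(\sigma)\leq-(1+2\varepsilon)\lambda|\sigma|-c.
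\end{equation}
At irregular patterns, the deaths of rate $K$ give a nonpositive
total contribution to $Q^Kh$.
\end{itemize}
\end{lemma}

\begin{proof}
For a regular pattern of shape $I$ put $h_0=\Theta(I)/\Theta(*)$. By
Lemma \ref{chain}, $|h_0-1|\leq\varepsilon/2$ for small $\beta$. Let
a bar denote averaging over the stationary colony sizes, the support
being fixed.

After averaging, the colony with index $i$ vanishes through a single
death at rate $\Omega(m+\sum_{k\in I}\kappa_{ik})$. A new site which
keeps the support regular and adds the index $k$ is colonized at rate
$\Omega\sum_{i\in I}\beta_{ik}$. The shape can also change through a
newborn that makes the pattern irregular. Such births have rate at
most $C\alpha\Omega|\sigma|/\bar N$. Since $A^-$ is even, each of the
following deaths of rate $K$ is that of the newborn with probability
$1/2$. So the shape changes with probability at most
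$\sum_z2^{-n_z}$, where the $n_z$ are the colony sizes. The averaged
rate of these changes is $o(\Omega)$ as $N\to\infty$. Thus
\[
\overline{Q_1h_0}=\Omega\big(Gh_0+o(1)\big)
=-\lambda\bar N|I|
\Big(\frac{3\alpha^2}{\omega\Theta(*)}+o(1)\Big).
\]

In what follows the upper signs refer to $m\in\M_-$, and the lower
ones to $m\in\M_+$. Let
$\psi=Q_1h_0+(1\pm4\varepsilon)\lambda|\sigma|$. By Lemma \ref{chain}
and \eqref{sign}, we can fix $\beta$ and then $N$ so that
$\pm\bar\psi\leq-c$ for every support.

We have $|\psi|\leq C|\sigma|$, because a death outside the
instantaneous ones changes the shape only in a colony of size one.
For a fixed support, the $Q_0$-chain is irreducible, and
$Q_0|\sigma|\leq-|\sigma|$ outside a finite set. Let $\tau$ be the
time at which it first has all colonies of size one. Then
\[
h_1(\sigma)=\E_\sigma\int_0^\tau(\psi-\bar\psi)(\sigma_t)\,dt
\]
satisfies $|h_1|\leq C|\sigma|$ and $Q_0h_1=\bar\psi-\psi$.

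Put $f=h_0+h_1/b$ and $h=f\pm\delta|\sigma|^3$, with
$f(\emptyset)=0$. We have $|Q_1h_1|\leq C|\sigma|^3$. The number of
colonies is bounded, so at regular patterns
\[
Q|\sigma|^3\leq Q^K|\sigma|^3\leq b(C-c|\sigma|^4).
\]
These constants do not depend on $b\geq1$. For large $b$ we obtain
\begin{equation}\label{both}
\pm\big(Qh+(1\pm4\varepsilon)\lambda|\sigma|\big)
\leq-c+Cb^{-1}|\sigma|^3+b^{-1/2}(C-c|\sigma|^4)\leq-c/2,
\end{equation}
and also
\begin{equation}\label{fbound}
|f-1|\leq\varepsilon/2+C|\sigma|/b
\leq\varepsilon+\delta|\sigma|^2/2.
\end{equation}
In particular, $|h-1|\leq2\varepsilon$ for a single entity.

Let $m\in\M_+$. Then $h$ is bounded from above. If the expectation in
(i) is finite, the chain is absorbed almost surely. Dynkin's formula
and \eqref{both} then give
$(1-4\varepsilon)\lambda\E\int_0^\infty|\sigma_t|dt
\geq1-2\varepsilon$. This proves (i).

Let $m\in\M_-$. At an irregular pattern, define $f$ as its mean value
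after the deaths of rate $K$ have acted, and again put
$h=f+\delta|\sigma|^3$. These deaths then contribute zero to $Q^Kf$,
and they lower $|\sigma|^3$. At regular patterns $Q^Kf=Qf$, so the
computation \eqref{both} gives \eqref{hdrift}. The bound
\eqref{fbound} remains valid. It implies the remaining claims, since
$n^3-(n-1)^3\geq n^2$.
\end{proof}

Fix $\beta$, $N$ and $b$ as in the lemma. Let $r_0=3\max\Delta+1$,
$R>4r_0$ and $\eta=1/(10K)$. Choose even $C^\infty$ functions with
\[
\one_{|x|\leq1/5}\leq\zeta\leq\one_{|x|\leq1/3},\qquad
\one_{|x|\leq R}\leq\zeta_R\leq\one_{|x|\leq R+1}.
\]
With $e_1$ the first basis vector of $\R^d$, our kernels are
\begin{equation}\label{kernels}
\begin{split}
a_0^+(x)&=\sum_{z\in\Delta}A^+(z)\,w_\eta(x-ze_1),\\
a^-(x)&=K\zeta_R(x)
-\sum_{z\in\Delta}\big(K-A^-(z)\big)\zeta(x-ze_1).
\end{split}
\end{equation}
They are smooth and satisfy Assumption \ref{Ass}.

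Suppose that all points of a finite set lie within $1/10$ of a
lattice $x_0+\Z e_1$, and that rounding them gives a pattern. Then
the near births and the deaths within this set occur at the rates of
$Q^K$. Each birth adds at most $\eta$ to the rounding error.

Consider a family on a bounded time interval. Its births are
dominated by a Yule process whose rate does not depend on $K$, and an
irregular pattern lasts a time of order $1/K$. With probability
tending to $1$ as $K\to\infty$, there are thus at most $K$ births,
and only deaths of rate $K$ occur while the pattern is irregular. So
the size of the family at each fixed time converges in law to that of
the $Q$-chain, also if the mortality converges along with $K$. By
Fatou's lemma, Lemma \ref{pattern}(i) and the compactness of $\M_+$,
we have $\lambda\chi(m)>1$ on $\M_+$ for all large $K$. \qed

\subsection{Proof of Lemma \ref{key}(ii)}\label{slyap}

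Let $m\in\M_-$ and $\ell\geq R$. Until the last paragraph of this
proof, the constants do not depend on $R$, $K$ or $\ell$.

A pattern of size $n$ has total birth rate $B_+n$, where
$B_+=\sum_zA^+(z)$. It has a bounded number of colonies, so its total
death rate is at least $c_0n^2$ for some $c_0>0$. Choose numbers
$v_n\geq2n$, equal to $2n$ for large $n$, such that
$B_+v_{n+1}\leq c_0nv_n/2$ for all $n\geq1$. This is possible by
downward recursion. Put $v(n)=v_1+\dots+v_n$ and $v(0)=0$. Then
\begin{equation}\label{v}
n^2\leq v(n)\leq Cn^2,\qquad
Q^Kv(|\sigma|)\leq-c_1v(|\sigma|)
\end{equation}
at all patterns, for some $c_1>0$.

We fix four more constants in the following order. First,
$A=4+8B_+/c_1$. Second, $n_*$ is so large that, for $n=n_*+1$,
\begin{equation}\label{nstar}
nv(1)\leq v(n),\qquad 2n+An^2v(1)^2\leq\delta n^3/2.
\end{equation}
Third, $M$ is the larger of the two left-hand sides in \eqref{nstar}.
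Fourth, $\vartheta>0$ is small. In particular we require
\begin{equation}\label{theta}
e^{-2\vartheta r_0}\geq\tfrac12,\qquad
e^{\vartheta r_0}v(n-1)\leq v(n)-\tfrac12\quad(1\leq n\leq n_*).
\end{equation}

\emph{Decompositions and their cost.} Let $k\in\{0,\dots,K\}$. A
\emph{clan of age $k$} is a set $g\subset\R^d$ of at most $n_*$
points which lie within $k\eta$ of some lattice $x_0+\Z e_1$ and
round to a pattern $\sigma(g)$. The clan is called regular or
irregular according to its pattern. We put
\begin{gather*}
u(g)=k/K+K^{-1/2}\one\{g\text{ is irregular}\},\\
H(g)=h(\sigma(g))+Mu(g)v(|g|),\qquad V(g)=(1+Mu(g))v(|g|).
\end{gather*}
For clans $g$, $g'$ of sizes $n$, $n'$ and at distance
$\rho=\mathrm{dist}(g,g')$, we put
\begin{gather*}
W(g,g')=\one_{\rho\leq R}\,\big(\min(n,n')-1\big)
+A\phi(\rho)V(g)V(g'),\\
\phi(\rho)=e^{-\vartheta\rho}+e^{-\vartheta|\rho-R|}.
\end{gather*}
A \emph{decomposition} of $\gamma\in\Gamma_0$ is a partition into
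clans with specified ages. Its \emph{cost} is
$\sum_gH(g)+\sum_{\{g,g'\}}W(g,g')$. There are finitely many
decompositions, and at least one, since single points are clans. We
define $\HH(\gamma)$ as the least cost.

We update a decomposition after each jump as follows. A dead entity
is deleted from its clan. A far newborn forms a clan of age $0$. A
near newborn joins the clan of its parent, whose age increases by
one. There is one exception: if that clan is irregular, has size
$n_*$ or has age $K$, then the clan and the newborn are \emph{split}
into single points of age $0$.

Starting from an optimal decomposition, we see that $L\HH(\gamma)$ is
at most the drift of the cost under this rule. So it is enough to
show that this drift is at most $-c$ times the cost.

Call a pair of clans \emph{hostile} if $r_0<\rho<R-2r_0$. In this
case $a^-=K$ between any member of one clan and any member of the
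other. Call the pair \emph{marginal} if $\rho\leq r_0$ or
$|\rho-R|\leq2r_0$. In this case $\phi(\rho)\geq1/2$. Clans that are
neither hostile nor marginal do not compete.

\emph{Step 1: jumps within a clan.} These are the near births, the
intrinsic deaths and the deaths caused by members of the same clan.
After a split, we take the new value of $V$ to be the sum over the
pieces. We take the new value of $H$ to be the total cost of the
pieces, including their mutual terms $W$. These values are at most
$M$.

Let the clan be regular. By \eqref{nstar} and the choice of $M$, a
split at size $n_*$ or at age $K$ gives values no larger than those
obtained by formally joining the newborn to the clan. A birth raises
$u$ by at most $2K^{-1/2}$, and a death does not raise it. For large
$K$, \eqref{hdrift} and \eqref{v} therefore give
\begin{equation}\label{inner}
\text{drift of }H(g)\leq-(1+2\varepsilon)\lambda|g|-c,\qquad
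\text{drift of }V(g)\leq-\tfrac34c_1V(g).
\end{equation}
An irregular clan becomes regular at rate at least $K$, which lowers
$u$ by $K^{-1/2}$. The deaths of rate $K$ have no other positive net
effect, and all the remaining rates are bounded. Both drifts are then
at most $C-K^{1/2}$, and \eqref{inner} holds again.

Now consider $\phi(\rho)V(g)$ for another clan $g'$. A jump within
$g$ changes $\rho$ by at most $r_0$, also for each piece of a split.
So it multiplies $\phi(\rho)$ by at most $e^{\vartheta r_0}$. For a
regular clan this adds at most $C\vartheta\phi(\rho)$ to the drift.
For an irregular clan we use the following consequence of
\eqref{theta}:
\begin{equation}\label{drop}
\text{any death in $g$ lowers $\phi(\rho)V(g)$ by at least
$\phi(\rho)/2$.}
\end{equation}
For small $\vartheta$ and large $K$, the jumps within $g$ and $g'$
thus give the second term of $W(g,g')$ a drift of at most
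\begin{equation}\label{pairdrift}
-c_1A\phi(\rho)V(g)V(g').
\end{equation}

The first term of $W(g,g')$ grows only at a birth, by at most
$\min(n,n')$, and only if the pair is hostile or marginal. Its drift
is then at most $2B_+nn'$. For a marginal pair this is absorbed by
half of \eqref{pairdrift}, by the choice of $A$.

\emph{Step 2: competition between clans.} A death in $g$ raises
$H(g)$ by at most $2\varepsilon$. It raises no term $W$, by
\eqref{drop} and because distances to $g$ can only grow. If the death
is caused by a clan $g'$ marginal to $g$, it lowers $W(g,g')$ by at
least $A/4\geq1$. So the cost decreases.

Let $g$ and $g'$ be hostile, with $n\leq n'$. They cause deaths in
each other at the same rate $Knn'$. A death in $g'$ raises the cost
by at most $2\varepsilon$. A death in $g$ lowers it by at least
$1-2\varepsilon$. Indeed, for $n\geq2$ the first term of $W(g,g')$
drops by at least one, and for $n=1$ the term $H(g)$ disappears. The
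total contribution is at most $-Knn'/2$. For large $K$ it absorbs the
term $2B_+nn'$ left from Step 1.

Let $\Sigma$ be the number of clans plus the number of pairs with
$\rho\leq R$. Steps 1 and 2 show that the jumps other than far births
give the cost a drift of at most
\begin{equation}\label{sofar}
-(1+2\varepsilon)\lambda|\gamma|-c\Sigma
-c\sum_{\{g,g'\}}\phi(\rho).
\end{equation}

\emph{Step 3: far births.} Let $\Phi(x)=\phi(|x|)$, so that
$\int\Phi\leq CR^{d-1}$. The first term of $W$ vanishes when one of
the clans is a single point. Hence a new clan $\{x\}$ of age $0$
costs at most
\begin{equation}\label{new}
1+2\varepsilon+C\sum_{y\in\gamma}\Phi(x-y).
\end{equation}
The far births thus contribute at most
\[
(1+2\varepsilon)\lambda|\gamma|
+C\sum_{x,y\in\gamma}(w_\ell*\Phi)(x-y).
\]
Tile $\R^d$ by cubes $\Lambda_i$ of diameter $R$. Since $\ell\geq R$,
\[
\sum_j\sup_{x\in\Lambda_i,\,y\in\Lambda_j}w_\ell(x-y-z)
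\leq CR^{-d}\qquad\text{for all $i$ and $z$}.
\]
The Schur test now gives
\begin{equation}\label{schur}
\sum_{x,y\in\gamma}(w_\ell*\Phi)(x-y)
\leq\frac CR\sum_i|\gamma_{\Lambda_i}|^2\leq\frac CR\,\Sigma.
\end{equation}

Fix $R$ so large that this term is absorbed by half of $c\Sigma$ in
\eqref{sofar}. Then fix a large $K$. As $H$ and $V$ are bounded, the
total drift is at most $-c$ times the cost, and $L\HH\leq-c\HH$. Each
clan costs at least $1/2$ and has at most $n_*$ points, so
$\HH\geq c|\gamma|$. The two bounds in \eqref{incr} follow from the
beginning of Step 2 and from \eqref{new}. \qed

\subsection{Proof of Theorems \ref{1tm} and \ref{2tm}}

Take the kernels from Lemma \ref{key} and a large $\ell$. For
$m\in\M_+$ the model persists by Theorem \ref{3tm}.

Let $m\in\M_-$. By \eqref{incr},
\begin{equation}\label{upper}
\HH(\gamma)\leq C\sum_{x,y\in\gamma}e^{-c|x-y|}.
\end{equation}
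Since $e^{ct}\HH(\gamma_t)$ is a supermartingale, the first bound in
\eqref{ext} follows.

Let $(\mu_t)$ be a translation invariant solution, $\Lambda$ an open
cube of side $s\geq1$, and $F(\gamma)=\HH(\gamma_\Lambda)$. The
functions $LF(\gamma)$ and $(L\HH)(\gamma_\Lambda)$ differ by three
kinds of terms. They come from deaths in $\Lambda$ caused from
outside, from births into $\Lambda$ from outside, and from births out
of $\Lambda$. All of these take place within a bounded distance of
the boundary. By \eqref{incr} and the Cauchy-Schwarz inequality,
\[
LF\leq-cF+F_1,\qquad F_1\geq0,\qquad
\mu_t(F_1)\leq Cs^{d-1}\mu_t(|\gamma_\square|^2).
\]

By the monotone class theorem, \eqref{FP} holds for all bounded
measurable functions of $\gamma_\Lambda$. We apply it to $F\wedge n$,
use $L(F\wedge n)\leq\one_{F<n}LF$, and let $n\to\infty$. Gronwall's
lemma and \eqref{upper} then give
\[
cs^d\mu_t(|\gamma_\square|)\leq\mu_t(F)
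\leq Cs^de^{-ct}\mu_0(|\gamma_\square|^2)
+Cs^{d-1}\sup_{t'\leq t}\mu_{t'}(|\gamma_\square|^2).
\]
Dividing by $s^d$ and letting $s\to\infty$, we obtain the second
bound in \eqref{ext}.

For large $\ell$ these kernels have long dispersal. To get short
dispersal, add $\ell^{-1}w_\ell$ to $a^-$. In Section \ref{slyap},
each of the added deaths raises the cost by at most $2\varepsilon$.
As in \eqref{schur}, their total rate is at most $C\ell^{-1}\Sigma$,
which is absorbed for large $\ell$. In Section \ref{sper}, Lemmas
\ref{crowd} and \ref{product} are unaffected. In the proof of Lemma
\ref{step}, the added death rate of each marked entity or family
member is at most $C\ell^{-1}\log^2\ell$, so w.h.p.\ none of them
dies in this way. This completes the proof of Theorem \ref{1tm}.

For Theorem \ref{2tm}, take $m=\omega=J=1$, so that
$D(1)=\frac14+q_1/(1+\kappa)$. The three choices
\[
(q_1,\kappa)=(1,1),\quad(2,1),\quad(2,3)
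\]
give $D(1)=3/4$, $5/4$ and $3/4$. Thus \eqref{sign} holds with
$\varepsilon=1/20$, where $1\in\M_+$ in the first and third cases and
$1\in\M_-$ in the second. The parameters $1/\beta$, $N$, $b$, $R$,
$K$, $\ell$ only have to be large enough, each given the preceding
ones. They can therefore be chosen common to the three models. By
\eqref{kernels}, raising $q_1$ increases $a^+$ and leaves $a^-$
unchanged, while raising $\kappa$ increases $a^-$ and leaves $a^+$
unchanged. \qed

\end{document}
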